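\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fri{\mathfrak i}
\newcommand\fj{\mathfrak j}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\newcommand\so{\mathfrak{so}}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\thl{\theta_\fl}
\newcommand\tha{\theta_\fa}
\newcommand\ip{\langle\cdot\,,\cdot\rangle}
\newcommand\lb{[\cdot\,,\cdot]}
\newcommand\HQ{\cH^2_Q(\fl,\thl,\fa_\rho)}
\newcommand\cyc{\sum_{\rm cycl}}
\DeclareMathOperator{\Aut}{Aut}
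\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{lm}{Lemma}[section]

\begin{document}
\title{A short proof of the classification scheme for pseudo-Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kath and Olbrich parametrised the simply connected, indecomposable, non-semi-simple pseudo-Riemannian symmetric spaces by orbits of quadratic cohomology classes which satisfy an explicit list of admissibility conditions. We give a short self-contained proof of this theorem, including the explicit conditions. The canonical isotropic ideal is recognised by one induction along the powers of a Jacobson radical. Quadratic cohomology appears as a set of 3-forms modulo a unipotent group. Nakayama's lemma decides which of the resulting Lie algebras belong to transvection groups.
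\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the classification scheme for pseudo-Riemannian symmetric spaces due to I.~Kath and M.~Olbrich \cite{KO2}. A connected pseudo-Riemannian manifold is symmetric if each of its geodesic reflections extends to a global isometry. The Lie algebra $\fg$ of its transvection group then carries an invariant scalar product and an isometric involution $\theta$ whose eigenspaces satisfy $[\fg_-,\fg_-]=\fg_+$. Such an object is called a symmetric triple. Simply connected symmetric spaces correspond bijectively to symmetric triples \cite{CP}, so the classification problem is algebraic.

The Riemannian case was settled by \'E.~Cartan and the semi-simple case by M.~Berger \cite{B}. M.~Cahen and N.~Wallach \cite{CW} treated Lorentzian spaces, and M.~Cahen and M.~Parker \cite{CP} studied index~2. For arbitrary index, L.~B\'erard-Bergery observed in unpublished work (see \cite{KO3}) that a triple without simple ideals has a canonical isotropic ideal $\fri(\fg)$ with abelian quotient $\fa=\fri(\fg)^\perp/\fri(\fg)$. Put $\fl=\fg/\fri(\fg)^\perp$. Kath and Olbrich proved that the indecomposable non-semi-simple triples with given $\fl$ and $\fa$ are classified by
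\begin{equation}\label{scheme}
\Big(\coprod_{\rho}\HQ_0\Big)\Big/ G .
\end{equation}
Here $\rho$ runs through the semi-simple orthogonal representations of $\fl$ on $\fa$ compatible with the involutions, and $G$ is the product of the automorphism groups of $\fl$ and $\fa$. The set $\HQ_0$ consists of the indecomposable quadratic cohomology classes which satisfy certain explicit conditions $(A_k)$, $(B_k)$, $(T_2)$. This is the first main theorem of their paper (\cite{KO2}, Theorem~6.1), and it is the theorem proved here (Theorem~\ref{main}). They go on to evaluate (\ref{scheme}) for index~2. We do not repeat that evaluation.

The proof in \cite{KO2} rests on the theory of metric Lie algebras developed in \cite{KO1}. In particular, it quotes from there the central fact that $(A_k)$ and $(B_k)$ characterise the canonical ideal (\cite{KO1}, Theorem~4.1). The later treatments \cite{KO3} and \cite{F} also refer to \cite{KO1} for this fact, and we know of no other proof. We use no result of these papers. Our argument has three steps.

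First, in Section~\ref{Scan} we write the radical and socle series of $\fg$ as the images and kernels of the powers of one nilpotent ideal $J$ of operators. In a basis adapted to both series, $\fri(\fg)$ is described by a single inequality between two integers. This gives the necessity of the conditions at once. Their sufficiency is a short induction (Proposition~\ref{key}).

Secondly, in Section~\ref{Sforms} we fix the space $\fl^*\oplus\fa\oplus\fl$ and regard the bracket as a 3-form on it. The Jacobi identity then needs only one computation, and the coboundary formula is the pull-back of a 3-form. The orbit space (\ref{scheme}) becomes a quotient by one group $G\ltimes N$, taken in two stages. No equivalence theory of extensions is needed, nor a comparison of cohomology with and without involution (\cite{KO2}, Proposition~3.1).

Thirdly, $\fri(\fg)$ lies in $J\fg$. By Nakayama's lemma the condition $[\fg_-,\fg_-]=\fg_+$ can therefore be tested modulo $\fri(\fg)$, where it can be read off (Lemma~\ref{nak}). This replaces Lemmas~5.1 and~5.2 of \cite{KO2}, including the analysis of the holonomy representation.

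Several ingredients are borrowed. The definitions, the standard model, the matrices forming $N$ and the statements of Lemmas~\ref{nosimple}, \ref{can} and \ref{witt} come from \cite{KO1,KO2}. So does the idea of passing through socles of subquotients and reading $(A_k)$, $(B_k)$ as lifting problems (\cite{KO1}, Section~4). Our conditions $(a_k)$, $(b_k)$ are a version of those socle conditions. Cohomology sets of the kind used here go back to Grishkov \cite{G}. The description of metric Lie algebras by 3-forms is well known, see e.g.\ \cite{PU}. The picture in Section~\ref{Scan} is analogous to the monodromy filtration of a nilpotent operator (\cite{D}, 1.6). What we contribute is the shorter route through these ingredients. Apart from linear algebra we use only the cocycle description of abelian extensions and two textbook facts stated in Section~\ref{Scan}. Numbers of statements in \cite{KO1,KO2} refer to the arXiv versions of 2003 and 2004.

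\section{Symmetric triples and quadratic cohomology}\label{Sdef}

All vector spaces are real and finite-dimensional. Involutions of Lie algebras are automorphisms, involutions of pseudo-Euclidean spaces are isometries, and the subscripts $\pm$ denote their eigenspaces.

A {\it metric Lie algebra} is a Lie algebra $\fg$ with an invariant non-degenerate symmetric bilinear form $\ip$. Invariance implies that the orthogonal space of an ideal is an ideal and that isotropic ideals are abelian. A metric Lie algebra with involution $(\fg,\theta,\ip)$ is a {\it symmetric triple} if $[\fg_-,\fg_-]=\fg_+$. It is {\it decomposable} if it is the orthogonal direct sum of two non-zero $\theta$-invariant ideals. Isomorphisms are required to respect bracket, form and involution.

\begin{lm}\label{nosimple}
An indecomposable symmetric triple which is not semi-simple has no simple ideal.
\end{lm}
\proof
If $\fm$ is a simple ideal, then $\fs=\fm+\theta\fm$ is a $\theta$-invariant semi-simple ideal. Its ideal $\fs\cap\fs^\perp$ is abelian, hence zero. So $\fg=\fs\oplus\fs^\perp$, and indecomposability gives $\fg=\fs$.
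\qed

Fix a Lie algebra with involution $(\fl,\thl)$ and a pseudo-Euclidean space with involution $(\fa,\tha)$. Let $\cR$ be the set of representations $\rho:\fl\to\so(\fa)$ with $\tha\,\rho(\thl L)=\rho(L)\,\tha$ for all $L\in\fl$. Let $\cR_{\rm ss}\subset\cR$ consist of the semi-simple ones. We write $\fa_\rho$ for the module defined by $\rho$.

Let $C^*(\fl,\fa)$ and $C^*(\fl)$ be the Chevalley--Eilenberg complexes with coefficients in $\fa_\rho$ and $\mathbb R$. The subscript $+$ marks the cochains invariant under the involutions. For $\fa$-valued cochains, $\langle\alpha\wedge\beta\rangle$ is the signed sum over all shuffles of the scalar products of their values. The set of {\it quadratic cocycles} is
$$\cZ_\rho=\big\{(\alpha,\gamma)\in C^2(\fl,\fa)_+\oplus C^3(\fl)_+\ \big|\ d\alpha=0,\ d\gamma=\tfrac12\langle\alpha\wedge\alpha\rangle\big\}.$$

\begin{de}
The quadratic cohomology set $\HQ$ is obtained from $\cZ_\rho$ by identifying $(\alpha,\gamma)$ with
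\begin{equation}\label{gauge}
(\alpha,\gamma)(\tau,\sigma):=\big(\alpha+d\tau,\ \gamma+d\sigma+\langle(\alpha+\tfrac12d\tau)\wedge\tau\rangle\big)
\end{equation}
for all $\tau\in C^1(\fl,\fa)_+$ and $\sigma\in C^2(\fl)_+$. The class of $(\alpha,\gamma)$ is written $[\alpha,\gamma]$.
\end{de}

An element $g=(F,U)$ of $G:=\Aut(\fl,\thl)\times O(\fa_+)\times O(\fa_-)$, where $U$ is viewed as an isometry of $\fa$, acts by
\begin{equation}\label{Gact}
g^*(\rho,\alpha,\gamma)=\big(U^{-1}\rho(F\,\cdot)\,U,\ U^{-1}\circ F^*\alpha,\ F^*\gamma\big).
\end{equation}
Proposition~\ref{orbits} will confirm that (\ref{gauge}) defines an equivalence relation on $\cZ_\rho$ and that (\ref{Gact}) descends to $\coprod_\rho\HQ$.

\section{The canonical isotropic ideal}\label{Scan}

Let $M$ be a module of a Lie algebra. Put $R_0(M)=M$, and let $R_{k+1}(M)$ be the smallest submodule of $R_k(M)$ with semi-simple quotient. Put $S_0(M)=0$, and let $S_{k+1}(M)/S_k(M)$ be the socle of $M/S_k(M)$, i.e.\ its largest semi-simple submodule. For a Lie algebra these symbols refer to the adjoint module. We use two standard facts.
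\begin{itemize}
\item[(F1)] The Jacobson radical $J$ of a finite-dimensional associative algebra is its largest nilpotent ideal. A module $M$ is semi-simple if and only if $JM=0$ (\cite{L}, \S4).
\item[(F2)] A real Lie algebra with a faithful semi-simple representation has a semi-simple adjoint representation (\cite{Bo}, Ch.~I, \S6, no.~4, Proposition~5).
\end{itemize}
Applying (F2) to the image of a representation, we see that for any Lie algebra $\fl$ the ideal $R_1(\fl)$ annihilates every semi-simple $\fl$-module.

Now let $\fg$ be a metric Lie algebra, and write $R_k=R_k(\fg)$, $S_k=S_k(\fg)$. Let $J$ be the Jacobson radical of the unital subalgebra of $\End(\fg)$ generated by $\ad\fg$. By (F1), every subquotient $M$ of $\fg$ satisfies
$$R_k(M)=J^kM,\qquad S_k(M)=\{x\in M\mid J^kx=0\}.$$
The operators $\ad x$ are skew, so taking adjoints is an anti-automorphism of this algebra. It preserves $J$, and hence $S_k=R_k^\perp$. Define
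$$\fri(\fg):=\sum_{k\ge0}R_k\cap S_k,\qquad \fj(\fg):=\fri(\fg)^\perp=\bigcap_{k\ge0}(S_k+R_k).$$
We call $\fri(\fg)$ the {\it canonical ideal}. It is preserved by all isomorphisms. If $\fg$ is an orthogonal direct sum of two ideals, then each $R_k$ and $S_k$ is the sum of its intersections with them. The same is therefore true of $\fri(\fg)$ and $\fj(\fg)$.

Choose a basis of $\fg$ such that every $R_k$ and every $S_k$ is spanned by a part of it. (Take a basis of each $R_r/R_{r+1}$ adapted to the images of the spaces $R_r\cap S_k$, and lift each vector to $R_r\cap S_k$ with $k$ minimal. Counting dimensions shows that the lifts lying in $S_k$ span $S_k$.) Each basis vector $e$ determines integers $r,s\ge0$ by
$$e\in R_k\iff k\le r,\qquad\qquad e\in S_k\iff s<k.$$
Sums and intersections of the $R_k$ and $S_k$ correspond to unions and intersections of sets of basis vectors. Thus
\begin{equation}\label{rs}
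\fri(\fg)=\Span\{e\mid s<r\},\qquad
\fj(\fg)=\Span\{e\mid s\le r\}=\sum_{k\ge0}R_k\cap S_{k+1}.
\end{equation}

\begin{lm}\label{can}
The ideal $\fri(\fg)$ is isotropic and the $\fg$-module $\fj(\fg)/\fri(\fg)$ is semi-simple. If $\fg$ has no simple ideal, then $\fj(\fg)/\fri(\fg)$ is abelian.
\end{lm}
\proof
By (\ref{rs}) we have $\fri(\fg)\subset\fj(\fg)$ and $J\,\fj(\fg)\subset\sum_k R_k\cap S_k=\fri(\fg)$. This proves the first assertion, and (F2) gives $[R_1,\fj(\fg)]\subset\fri(\fg)$. Since $\fj(\fg)=S_1+(R_1\cap\fj(\fg))$, it remains to show that $S_1$ is abelian. Now $S_1$ is the sum of the minimal ideals, and distinct minimal ideals commute. An isotropic minimal ideal is abelian. Any other minimal ideal is non-degenerate, hence a direct summand of $\fg$, hence abelian or simple.
\qed

The following criterion is the heart of the proof.

\begin{pr}\label{key}
Let $\fri\subset\fg$ be an isotropic ideal and $\fj=\fri^\perp$. Then $\fri=\fri(\fg)$ if and only if the following conditions hold for all $k\ge0$.
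\begin{itemize}
\item[$(a_k)$] If $x\in R_k+\fj$ and $Jx\subset S_k\cap\fri$, then $x\in\fj$.
\item[$(b_k)$] The image $\fc_k$ of $S_{k+1}\cap\fj$ in $\fj/\fri$ is non-degenerate.
\end{itemize}
\end{pr}
\proof
Let $\fri=\fri(\fg)$. An element $x$ as in $(a_k)$ lies in $S_{k+1}\cap(R_k+\fj)$. The basis vectors spanning this space satisfy $s\le k$ and one of $k\le r$, $s\le r$. In both cases $s\le r$, so $x\in\fj$. Likewise, an element of $S_{k+1}\cap\fj$ orthogonal to $S_{k+1}\cap\fj$ lies in $S_{k+1}\cap(R_{k+1}+\fri)$. Here the basis vectors satisfy $s\le k$ and one of $k<r$, $s<r$. So the element lies in $\fri$, which is $(b_k)$.

Conversely, assume the conditions. Suppose that $R_k\cap S_k\subset\fri$, as is the case for $k=0$. For $x\in R_k\cap S_{k+1}$ we have $Jx\subset R_k\cap S_k\subset S_k\cap\fri$, so $x\in\fj$ by $(a_k)$. If in addition $x\in R_{k+1}=S_{k+1}^\perp$, then $x\in\fri$ by $(b_k)$. By induction,
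$$R_k\cap S_k\subset\fri\quad\mbox{and}\quad R_k\cap S_{k+1}\subset\fj\qquad\mbox{for all }k.$$
Summing over $k$ gives $\fri(\fg)\subset\fri$ and $\fri(\fg)^\perp\subset\fri^\perp$. Hence $\fri=\fri(\fg)$.
\qed

\section{Quadratic extensions as 3-forms}\label{Sforms}

\subsection{The standard model}

We return to the fixed data $(\fl,\thl)$ and $(\fa,\tha)$. The letters $Z$, $A$, $L$ denote elements of $\fl^*$, $\fa$, $\fl$. Equip $\fd=\fl^*\oplus\fa\oplus\fl$ with the involution $\theta=\thl^*\oplus\tha\oplus\thl$ and the scalar product
$$\langle Z_1+A_1+L_1,Z_2+A_2+L_2\rangle=Z_1(L_2)+Z_2(L_1)+\langle A_1,A_2\rangle.$$
From now on $\fri=\fl^*$ and $\fj=\fri^\perp=\fl^*\oplus\fa$.

The equation $\langle[x,y],z\rangle=\omega(x,y,z)$ identifies alternating 3-forms $\omega$ on $\fd$ with skew-symmetric brackets for which $\ip$ is invariant. Let $\cX$ be the set of those $\omega$ which make $\fd$ a metric Lie algebra with involution, denoted by $\fd_\omega$, such that $\fri$ is an ideal, $\fj/\fri$ is abelian, and the bracket induced on $\fd/\fj=\fl$ is the given bracket $\lb_\fl$. These are the standard quadratic extensions of \cite{KO2}.

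\begin{pr}\label{model}
The formulas
\begin{gather*}
\omega(L,A_1,A_2)=\langle\rho(L)A_1,A_2\rangle,\qquad
\omega(L_1,L_2,A)=\langle\alpha(L_1,L_2),A\rangle,\\
\omega(L_1,L_2,L_3)=\gamma(L_1,L_2,L_3)
\end{gather*}
define a bijection from $\cX$ onto the set of triples $(\rho,\alpha,\gamma)$ with $\rho\in\cR$ and $(\alpha,\gamma)\in\cZ_\rho$.
\end{pr}
\proof
The three conditions on $\fri$ and $\fj$ say that
\begin{equation}\label{fixed}
\omega(\fri,\fj,\fd)=0,\qquad\omega(\fj,\fj,\fj)=0,\qquad\omega(L_1,L_2,Z)=Z([L_1,L_2]_\fl).
\end{equation}
This leaves free exactly the components $\rho\in\Hom(\fl,\so(\fa))$, $\alpha$ and $\gamma$. The map $\theta$ preserves the bracket if and only if these components are invariant under the involutions.

The Jacobi identity is the vanishing of
$$\Omega(x,y,z,w)=\langle[[x,y],z]+[[y,z],x]+[[z,x],y],w\rangle .$$
By invariance $\Omega=\frac12\langle\lb\wedge\lb\rangle$, so $\Omega$ is alternating. Hence it vanishes if and only if $\Omega(\fd,\fd,\fd,\fj)=0$ and $\Omega(\fl,\fl,\fl,\fl)=0$. The first equation is the Jacobi identity in $\fd/\fri=\fa\oplus\fl$, whose bracket is
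\begin{equation}\label{quot}
[A_1+L_1,A_2+L_2]=\rho(L_1)A_2-\rho(L_2)A_1+\alpha(L_1,L_2)+[L_1,L_2]_\fl .
\end{equation}
As for any abelian extension, it holds if and only if $\rho$ is a representation and $d\alpha=0$. For the second equation, insert $[L_1,L_2]=\gamma(L_1,L_2,\cdot)+\alpha(L_1,L_2)+[L_1,L_2]_\fl$ into $\frac12\langle\lb\wedge\lb\rangle$. The $\fa$-components contribute $\frac12\langle\alpha\wedge\alpha\rangle$. The pairing of $\fl$ with $\fl^*$ contributes
$$\sum_{i<j}(-1)^{i+j+1}\gamma([L_i,L_j]_\fl,\dots,\hat L_i,\dots,\hat L_j,\dots)=-d\gamma(L_1,\dots,L_4).$$
So the second equation is $d\gamma=\frac12\langle\alpha\wedge\alpha\rangle$.
\qed

We write $\omega=(\rho,\alpha,\gamma)$ from now on. For $L,K\in\fl$ the bracket of $\fd_\omega$ satisfies
\begin{equation}\label{br}
\begin{split}
[L,Z+A+K]={}&\big(\gamma(L,K,\cdot)-\langle A,\alpha(L,\cdot)\rangle-Z([L,\cdot]_\fl)\big)\\
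&+\big(\alpha(L,K)+\rho(L)A\big)+[L,K]_\fl .
\end{split}
\end{equation}

\begin{lm}\label{witt}
Let $\fg$ be a metric Lie algebra with involution. Let $\fri'$ be a $\theta$-invariant isotropic ideal such that $\fj'/\fri'$ is abelian, where $\fj'=\fri'^\perp$. Let isomorphisms $\fl\cong\fg/\fj'$ of Lie algebras with involution and $\fa\cong\fj'/\fri'$ of pseudo-Euclidean spaces with involution be given. Then they are induced by an isomorphism $\fd_\omega\to\fg$, for some $\omega\in\cX$, which maps $\fri$ onto $\fri'$.
\end{lm}
\proof
In each of the non-degenerate spaces $\fg_\pm$ choose an isotropic complement $V_\pm$ of the coisotropic subspace $\fj'\cap\fg_\pm$. Put $V=V_+\oplus V_-$. The summands of the $\theta$-invariant Witt decomposition $\fg=\fri'\oplus(\fri'+V)^\perp\oplus V$ are identified with $\fl^*$, $\fa$ and $\fl$ by the given isomorphisms and the scalar product. Transport the bracket along the resulting isometry.
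\qed

\subsection{Cohomology classes as orbits}

Let $P$ be the group of isometries of $\fd$ which commute with $\theta$, preserve $\fri$, and induce an automorphism of the Lie algebra $\fd/\fj=\fl$. It acts on $\cX$ by pull-back, and each $p\in P$ is an isomorphism $\fd_{p^*\omega}\to\fd_\omega$. The induced maps on $\fd/\fj$ and $\fj/\fri$ give a homomorphism $P\to G$, which is split by $(F,U)\mapsto(F^{-1})^*\oplus U\oplus F$. If $N$ denotes its kernel, then $P=G\ltimes N$.

\begin{pr}\label{orbits}
We have $\cX/N=\coprod_{\rho\in\cR}\HQ$, and the action of $G=P/N$ on this set is given by {\rm(\ref{Gact})}.
\end{pr}
\proof
An element $n\in N$ acts trivially on $\fj/\fri$, on $\fd/\fj$, and therefore on the dual space $\fri$ of $\fd/\fj$. Thus $nZ=Z$, $nA=\eta A+A$ and $nL=\zeta L+\tau L+L$, where $\eta,\zeta$ take values in $\fl^*$ and $\tau$ in $\fa$. Such a map is an isometry if and only if
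$$\eta A=-\langle A,\tau(\cdot)\rangle,\qquad \zeta L=\sigma(L,\cdot)-\tfrac12\langle\tau L,\tau(\cdot)\rangle$$
for some $\sigma\in C^2(\fl)$. It commutes with $\theta$ if and only if $\tau$ and $\sigma$ are invariant.

Let $\omega=(\rho,\alpha,\gamma)$. Expanding by trilinearity and using (\ref{fixed}), we find $n^*\omega=(\rho,\alpha',\gamma')$ with
\begin{align*}
\alpha'(L_1,L_2)&=\alpha(L_1,L_2)+\rho(L_1)\tau L_2-\rho(L_2)\tau L_1-\tau[L_1,L_2]_\fl,\\
\gamma'(L_1,L_2,L_3)&=\gamma(L_1,L_2,L_3)+\cyc\Big(\langle\alpha(L_1,L_2),\tau L_3\rangle+\sigma(L_3,[L_1,L_2]_\fl)\\
&\hspace{3.2cm}+\langle\rho(L_1)\tau L_2,\tau L_3\rangle-\tfrac12\langle\tau[L_1,L_2]_\fl,\tau L_3\rangle\Big).
\end{align*}
So $\alpha'=\alpha+d\tau$. The first two cyclic sums are $\langle\alpha\wedge\tau\rangle$ and $d\sigma$. The last two add up to $\frac12\langle d\tau\wedge\tau\rangle$, because $\rho$ is skew. Hence $(\alpha',\gamma')=(\alpha,\gamma)(\tau,\sigma)$. Finally, pull-back by $(F^{-1})^*\oplus U\oplus F$ is (\ref{Gact}) by the formulas of Proposition~\ref{model}.
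\qed

\section{Admissible extensions}\label{Sadm}

In this section we determine the $\omega\in\cX$ for which $\fd_\omega$ is a symmetric triple with canonical ideal $\fl^*$. We assume from now on that
$$[\fl_-,\fl_-]_\fl=\fl_+. \eqno(T_1)$$
Every quotient of a symmetric triple by a $\theta$-invariant ideal has this property.

For semi-simple $\rho$ we have the orthogonal $\theta$-invariant decomposition $\fa=\fa^\fl\oplus\rho(\fl)\fa$, where $\fa^\fl$ is the space of invariants. Let $\alpha_0$ be the $\fa^\fl$-component of $\alpha$. Let $W\subset\bigwedge^2\fl$ and $W'\subset\bigwedge^2\fl_-$ be the kernels of $\lb_\fl$ on these spaces. The following conditions are those of \cite{KO2}, Definition~5.2.

\begin{de}\label{adm}
Let $\rho\in\cR_{\rm ss}$. We call $(\alpha,\gamma)\in\cZ_\rho$ admissible if it satisfies $(T_2)$, $(A_0)$, $(B_0)$ and, for all $k\ge1$, $(A_k)$ and $(B_k)$.
\begin{itemize}
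\item[$(T_2)$] $\alpha_0(W')=\fa^\fl_+$.
\item[$(A_0)$] There is no central element $L_0\ne0$ of $\fl$ with $\rho(L_0)=0$ for which the system
\begin{align*}
\alpha(L,L_0)&=\rho(L)A_0,\\
\gamma(L,L_0,\cdot)&=-\langle A_0,\alpha(L,\cdot)\rangle+Z_0([L,\cdot]_\fl)\qquad(L\in\fl)
\end{align*}
has a solution $A_0\in\fa$, $Z_0\in\fl^*$.
\item[$(B_0)$] $\alpha_0(W)$ is non-degenerate.
\item[$(A_k)$] There is no ideal $\fk\ne0$ of $\fl$ contained in $S_1(\fl)\cap R_k(\fl)$ for which the system
\begin{align*}
\alpha(L,K)&=\rho(L)\Phi_1(K)-\Phi_1([L,K]_\fl),\\
\gamma(L,K,\cdot)&=-\langle\Phi_1(K),\alpha(L,\cdot)\rangle+\Phi_2(K)([L,\cdot]_\fl)+\Phi_2([L,K]_\fl)
\end{align*}
$(L\in\fl$, $K\in\fk)$ has a solution $\Phi_1\in\Hom(\fk,\fa)$, $\Phi_2\in\Hom(\fk,R_k(\fl)^*)$. The second equation is read in $R_k(\fl)^*$.
\item[$(B_k)$] The largest submodule $\fb\subset\fa$ for which the system
$$\langle\alpha(L,K),B\rangle=\langle\rho(L)\Phi(K)-\Phi([L,K]_\fl),B\rangle$$
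$(L\in\fl$, $K\in R_k(\fl)$, $B\in\fb)$ has a solution $\Phi\in\Hom(R_k(\fl),\fa)$ is non-degenerate.
\end{itemize}
\end{de}

The largest submodule in $(B_k)$ exists by the proof of Lemma~\ref{kpos}. For $k\ge1$ the conditions are void once $R_k(\fl)=0$.

\begin{theo}\label{admtheo}
Let $\omega=(\rho,\alpha,\gamma)\in\cX$. Then $\fd_\omega$ is a symmetric triple with $\fri(\fd_\omega)=\fl^*$ if and only if $\rho$ is semi-simple and $(\alpha,\gamma)$ is admissible.
\end{theo}

The first property is $P$-invariant. So the theorem also shows that admissibility depends only on $[\alpha,\gamma]$ and is preserved by $G$. We denote the set of admissible classes by $\HQ_\sharp$.

In the next three lemmas we assume that $\rho$ is semi-simple. We write $\fd=\fd_\omega$ and use the notation of Section~\ref{Scan} for $\fg=\fd$. Note that $\fd$ acts on $\fj/\fri=\fa$ through $\rho$, so that $J\fj\subset\fri$.

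\begin{lm}\label{kzero}
We have $(a_0)\Leftrightarrow(A_0)$ and $(b_0)\Leftrightarrow(B_0)$. Moreover, $\fd$ has no simple ideal.
\end{lm}
\proof
Let $\fm$ be a minimal ideal of $\fd$. Since $[\fj,[\fj,[\fj,\fd]]]=0$, the ideal $[\fj,\fm]$ cannot equal $\fm$, so it is zero. Invariance gives $[\fd,\fm]\subset\fj^\perp=\fri$. Hence $\fm$ is central or contained in $\fri$, and in particular it is not simple. If $\fz$ denotes the centre of $\fd$, we obtain
$$\fz\subset S_1\subset\fz+\fri .$$
Therefore $(a_0)$, which reads $S_1\subset\fj$, is equivalent to $\fz\subset\fj$. Also, $\fc_0$ is the image of $\fz\cap\fj$ in $\fa$.

An element $x=Z_0-A_0+L_0$ is central if and only if $[\fl,x]=0$ and $\rho(L_0)=0$. Indeed, the first equation gives $[\fj,x]\perp\fl$, and the second says that $[\fj,x]\perp\fj$. By (\ref{br}), $[\fl,x]=0$ means that $L_0$ is central in $\fl$ and that $A_0,Z_0$ solve the system in $(A_0)$. This proves the first equivalence.

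Putting $L_0=0$, we see that $\fc_0$ consists of those $A_0\in\fa^\fl$ for which $\langle A_0,\alpha(\cdot\,,\cdot)\rangle$ factors through $\lb_\fl$. So $\fc_0$ is the orthogonal space of $\alpha_0(W)$ in the non-degenerate space $\fa^\fl$. This proves the second equivalence.
\qed

\begin{lm}\label{kpos}
For $k\ge1$ we have $(a_k)\Leftrightarrow(A_k)$ and $(b_k)\Leftrightarrow(B_k)$.
\end{lm}
\proof
Let $M\to M'$ be a surjective module map. We say that a submodule of $M'$ {\it lifts} if the map has an equivariant section over it. The image of the socle of $M$ is the largest semi-simple submodule of $M'$ which lifts. Indeed, the socle splits over its image, and any lift of a semi-simple module lies in the socle.

Put $\fr=R_k(\fl)=J^k(\fd/\fj)$ and $\fp=R_k+\fj=\fj\oplus\fr$. Then $\fp^\perp=S_k\cap\fri$ is the annihilator of $\fr$ in $\fl^*$. We consider the $\fd$-module
$$\fh=\fp/\fp^\perp=\fr^*\oplus\fa\oplus\fr .$$
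By (F2) we have $[\fr,S_1(\fl)]_\fl=0$ and $\rho(\fr)=0$. The latter means $[\fp,\fj]\subset\fri$. Consequently,
\begin{equation}\label{kill}
\mbox{if $x\in\fp$ and $[\fr,x]\subset\fri$, then $\fj$ annihilates the class of $x$ in $\fh$.}
\end{equation}
Indeed, we then have $[x,\fp]\subset\fri$, and so $\langle[\fj,x],\fp\rangle=\langle\fj,[x,\fp]\rangle=0$.

Condition $(a_k)$ says that the socle of $\fh$ has zero image in $\fr$. In other words, no non-zero ideal $\fk\subset S_1(\fl)\cap\fr$ lifts to $\fh$. The linear sections over $\fk$ are the maps $\phi(K)=\Phi_2(K)-\Phi_1(K)+K$. By (\ref{br}), the system in $(A_k)$ is the equation
$$[L,\phi(K)]=\phi([L,K]_\fl)\qquad(L\in\fl,\ K\in\fk).$$
If it holds, then $[\fr,\phi(\fk)]=0$ in $\fh$. So $\fj$ annihilates $\phi(\fk)$ by (\ref{kill}), and $\phi$ is equivariant under all of $\fd$. Hence the system is solvable exactly when $\fk$ lifts, and $(a_k)\Leftrightarrow(A_k)$.

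Since $J\fj\subset\fri$, the socle of $\fj/\fp^\perp=\fr^*\oplus\fa$ is $(S_{k+1}\cap\fj)/\fp^\perp$. So $\fc_k$ is the largest submodule $\fb\subset\fa$ which lifts to $\fj/\fp^\perp$. By (\ref{kill}), $\fj$ acts trivially on this module. Every linear section over $\fb$ has the form $\psi(B)=\langle\Phi(\cdot),B\rangle+B$ with $\Phi\in\Hom(\fr,\fa)$. By (\ref{br}), the equation $[L,\psi(B)]=\psi(\rho(L)B)$, evaluated on $K\in\fr$, reads
$$-\langle B,\alpha(L,K)\rangle-\langle\Phi([L,K]_\fl),B\rangle=-\langle\rho(L)\Phi(K),B\rangle .$$
This is the system in $(B_k)$. Thus the largest submodule in $(B_k)$ exists and equals $\fc_k$.
\qed

\begin{lm}\label{nak}
If $\fri(\fd)=\fl^*$, then $\fd$ is a symmetric triple if and only if $(T_2)$ holds.
\end{lm}
\proof
The subspace $\fm=\fd_-+[\fd_-,\fd_-]$ is an ideal, and $\fd$ is a symmetric triple if and only if $\fm=\fd$. We have $\fri=\fri(\fd)\subset J\fd$, and $J$ is nilpotent. So $\fm=\fd$ is equivalent to $\fm+\fri=\fd$ (Nakayama's lemma). That is, it is equivalent to $[\fq_-,\fq_-]=\fq_+$ for $\fq=\fd/\fri=\fa\oplus\fl$.

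By (\ref{quot}) and $(T_1)$, the space $[\fq_-,\fq_-]$ projects onto $\fl_+$ and meets $\fa$ in $\rho(\fl_-)\fa_-+\alpha(W')$. Since $\fl_-$ generates $\fl$, we have $\rho(\fl)\fa=\rho(\fl_-)\fa$, and hence $(\rho(\fl)\fa)_+=\rho(\fl_-)\fa_-$. The intersection is therefore $(\rho(\fl)\fa)_+\oplus\alpha_0(W')$. It equals $\fa_+$ exactly when $(T_2)$ holds.
\qed

\noindent{\sl Proof of Theorem \ref{admtheo}. }
By Lemma~\ref{can}, both sides of the asserted equivalence imply that $\rho$ is semi-simple, so we may assume this. By Proposition~\ref{key} and Lemmas~\ref{kzero} and~\ref{kpos}, the equation $\fri(\fd)=\fl^*$ is equivalent to the conditions $(A_k)$, $(B_k)$, $k\ge0$. Lemma~\ref{nak} finishes the proof.
\qed

\section{The classification scheme}\label{Sclass}

It remains to recognise decomposable triples and to pass to isomorphism classes. The next definition spells out \cite{KO2}, Definition~6.1.

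\begin{de}
Let $\fl=\fl_1\oplus\fl_2$ be a decomposition into $\thl$-invariant ideals and $\fa=\fa_1\oplus\fa_2$ an orthogonal $\tha$-invariant decomposition, with $\fl_\nu\oplus\fa_\nu\ne0$ for $\nu=1,2$. A class in $\HQ$ is called decomposable if, for some such decompositions and some representative $(\alpha,\gamma)$, the triple $(\rho,\alpha,\gamma)$ is the direct sum of triples $(\rho_\nu,\alpha_\nu,\gamma_\nu)$ for $(\fl_\nu,\fa_\nu)$. The admissible classes which are not decomposable form the set $\HQ_0$.
\end{de}

\begin{pr}\label{dec}
Let $\omega=(\rho,\alpha,\gamma)\in\cX$ satisfy $\fri(\fd_\omega)=\fl^*$. Then $\fd_\omega$ is decomposable if and only if $[\alpha,\gamma]$ is decomposable.
\end{pr}
\proof
By Proposition~\ref{orbits}, the class is decomposable if and only if $n^*\omega=\omega_1\oplus\omega_2$ for some $n\in N$, where $\omega_\nu$ belongs to $(\fl_\nu,\fa_\nu)$ as in the definition. In this case $\fd_\omega\cong\fd_{\omega_1}\oplus\fd_{\omega_2}$.

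Conversely, let $\fd_\omega=\fg_1\oplus\fg_2$ be a non-trivial decomposition. As noted in Section~\ref{Scan}, the canonical ideal $\fri$ and the ideal $\fj$ are the sums of their intersections $\fri_\nu$ and $\fj_\nu$ with the $\fg_\nu$. This decomposes $\fl$ into the ideals $\fl_\nu=\fg_\nu/\fj_\nu$ and $\fa$ into the spaces $\fa_\nu=\fj_\nu/\fri_\nu$. Lemma~\ref{witt} gives isomorphisms $\fd_{\omega_\nu}\to\fg_\nu$ which induce the identity on $\fl_\nu$ and $\fa_\nu$. Their direct sum is an element $n\in N$ with $n^*\omega=\omega_1\oplus\omega_2$.
\qed

We can now prove the theorem of Kath and Olbrich. They assume that $(\fl,\thl)$ is admissible, meaning that it satisfies $(T_1)$ and has an admissible class for some module. Only $(T_1)$ is needed. The assumption $\fl\oplus\fa\ne0$ merely excludes the zero triple.

\begin{theo}\label{main}
Let $(\fl,\thl)$ be a Lie algebra with involution satisfying $(T_1)$, and let $(\fa,\tha)$ be a pseudo-Euclidean space with involution, where $\fl\oplus\fa\ne0$. Let $\cA(\fl,\thl,\fa)$ be the class of indecomposable non-semi-simple symmetric triples $(\fg,\theta,\ip)$ such that
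\begin{enumerate}
\item $\fg/\fj(\fg)\cong(\fl,\thl)$ as Lie algebras with involution, and
\item $\fj(\fg)/\fri(\fg)\cong(\fa,\tha)$ as pseudo-Euclidean spaces with involution.
\end{enumerate}
Then $\omega=(\rho,\alpha,\gamma)\mapsto\fd_\omega$ induces a bijection from
$$\Big(\coprod_{\rho\in\cR_{\rm ss}}\HQ_0\Big)\Big/G\ =\coprod_{[\rho]\in\cR_{\rm ss}/G}\HQ_0/G_\rho$$
onto the set of isomorphism classes in $\cA(\fl,\thl,\fa)$. Here $G_\rho\subset G$ is the stabiliser of $\rho$.
\end{theo}
\proof
Let $\cX_0\subset\cX$ be the $P$-invariant set of those $\omega$ for which $\fd_\omega$ is an indecomposable symmetric triple with canonical ideal $\fl^*$. By Theorem~\ref{admtheo} and Propositions~\ref{orbits} and~\ref{dec},
$$\cX_0/N=\coprod_{\rho\in\cR_{\rm ss}}\HQ_0 .$$

For $\omega\in\cX_0$ the non-zero Lie algebra $\fd_\omega$ has no simple ideal (Lemma~\ref{kzero}), so it belongs to $\cA(\fl,\thl,\fa)$. Conversely, by Lemmas~\ref{nosimple}, \ref{can} and~\ref{witt}, every member of $\cA(\fl,\thl,\fa)$ is isomorphic to some $\fd_\omega$ with $\omega\in\cX_0$.

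For $\omega,\omega'\in\cX_0$, an isomorphism $p:\fd_{\omega'}\to\fd_\omega$ is an isometry commuting with $\theta$ such that $p^*\omega=\omega'$. It preserves the canonical ideal $\fl^*$ and induces an automorphism of $\fl$, so $p\in P$. The set of isomorphism classes is therefore
$$\cX_0/P=(\cX_0/N)/G .$$
Sorting the $G$-orbits by their images in $\cR_{\rm ss}/G$ gives the second description.
\qed

If indecomposability is dropped from the definition of $\cX_0$, the same proof classifies all symmetric triples without simple ideals that satisfy 1.\ and 2., with $\HQ_\sharp$ in place of $\HQ_0$. Every such triple determines $(\fl,\thl)$ and $(\fa,\tha)$ up to isomorphism. Taking disjoint unions over these data gives both moduli spaces described in the introduction of \cite{KO2}.

\end{document}
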